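\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\fh}{\mathfrak h}
\newcommand{\dd}{\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[Optimal DEC shields]{Optimal dominant energy shields in all dimensions without a spin assumption}
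\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an asymptotically flat end protected by a dominant energy shield satisfies $E>|P|$, in every dimension $n\ge3$ and with no spin or compactness assumption. This settles a conjecture of Cecchini, Lesourd and Zeidler. Our threshold for the boundary mean curvature is larger than the conjectured one, and we show that it is optimal. We also obtain $E\ge|P|$ for complete initial data sets with arbitrary ends. The proof uses weighted $\mu$-bubbles inside a possibly singular marginally outer trapped surface.
\end{abstract}
\maketitle

\section{Introduction}

The positive mass theorem says that an isolated gravitating system with nonnegative local energy has nonnegative total mass. Its setting is the following.

\begin{defi}
An \emph{initial data set} is a Riemannian manifold $(M^n,g)$, $n\ge3$, together with a symmetric $2$-tensor $k$. Put
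\[
\mu=\tfrac12\big(\scal+(\tr k)^2-|k|^2\big),\qquad J=\dv k-\dd\tr k .
\]
The \emph{dominant energy condition} (DEC) is the inequality $\mu\ge|J|$.
\end{defi}

An asymptotically flat end has an ADM energy $E$ and an ADM momentum $P$; see Section~\ref{s:def}.

\begin{thm}\label{pmt}
A complete asymptotically flat initial data set satisfying the DEC has $E\ge|P|$.
\end{thm}

\begin{rem}
This goes back to Schoen--Yau \cite{SY} in dimension three, to Witten \cite{Wi} for spin manifolds, and to Eichmair--Huang--Lee--Schoen \cite{EHLS} for $n\le7$. The remaining dimensions were treated recently in \cite{BW2,HKLZ,Ts}, using the Riemannian theorem of Brendle--Wang \cite{BW1}.
\end{rem}

Shielding theorems, introduced in the Riemannian case by Lesourd--Unger--Yau \cite{LUY} and developed in \cite{CZ,LLU}, show that a layer of positive energy makes the geometry far behind it irrelevant. Along a boundary we let $\nu$ be the unit normal pointing \emph{into} the manifold and write
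\[
H=\dv_\partial\nu,\qquad p=\tr_\partial k,\qquad \omega=k(\nu,\cdot)|_{T\partial}.
\]
Thus $H>0$ for the exterior of a Euclidean ball. The mean curvature used in \cite{CLZ} is $-H/(n-1)$.

\begin{defi}[compare {\cite[Definition 1.13]{CLZ}}]
A \emph{shield of strength $\sigma>0$} for an end $\cE$ consists of connected open sets $U_0,U_1,U_2$ with $\cE\subset U_2$, $\bar U_2\subset U_1$, $\bar U_1\subset U_0$ and $U_1\ne U_2$, such that:
\begin{enumerate}
\item $\bar U_0$ is a complete manifold with compact, possibly empty, boundary;
\item $\mu\ge|J|$ on $U_0$, and $\mu-|J|\ge\sigma n(n-1)$ on $U_1\setminus U_2$.
\end{enumerate}
Its \emph{widths} are $d=\dist(\partial U_2,\partial U_1)$ and $l=\dist(\partial U_1,\partial U_0)$. We set
\[
\Psi_\sigma(d,l)=\frac2n\,\frac{\alpha}{1-l\alpha},\qquad \alpha=\frac{\sqrt\sigma\,n}2\tan\frac{\sqrt\sigma\,nd}2,
\]
if $\sqrt\sigma\,nd<\pi$ and $l\alpha<1$, and $\Psi_\sigma(d,l)=\infty$ otherwise.
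\end{defi}

\begin{conj}[{Cecchini--Lesourd--Zeidler \cite[Conjecture 1.12]{CLZ}}]\label{conj}
Let $\cE$ be an asymptotically flat end with a shield of strength $\sigma$ such that $\overline{U_0\setminus\cE}$ is compact. If $H+|\omega|<(n-1)\Psi_\sigma(d,l)$ on $\partial U_0$, then $E>|P|$.
\end{conj}

\begin{rem}
The spin case is \cite[Theorem A]{CLZ}. Without spin, the closest result we know is due to Tsang \cite[Theorem 1.2]{Ts}. It gives $E\ge0$ under the additional assumption $\tr k\le0$ on $U_0\setminus\bar U_2$, when $\mu-|J|>4/(dl)$ on the shield.
\end{rem}

We prove the conjecture with $2\sigma$ in place of $\sigma$, and we allow the normal to be boosted. For $\vartheta\in C^\infty(\partial)$ put
\[
\cB_\vartheta=H\cosh\vartheta+p\sinh\vartheta+|\omega+\dd\vartheta| .
\]
This is $H+|\omega|$ computed in the normal frame boosted by the angle $\vartheta$.

\begin{thmx}\label{A}
Let $\cE$ be an asymptotically flat end, with a shield of strength $\sigma$, in an initial data set of dimension $n\ge3$. If
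\[
\cB_\vartheta\le(n-1)\Psi_{2\sigma}(d,l)\quad\text{on }\partial U_0
\]
for some $\vartheta$, then $E>|P|$.
\end{thmx}

Since $\Psi_{2\sigma}\ge\Psi_\sigma$, the choice $\vartheta=0$ proves Conjecture~\ref{conj}. No further improvement of the threshold is possible.

\begin{thmx}\label{B}
Let $n\ge3$ and $\sigma,d,l,\eps>0$, with $\Psi_{2\sigma}(d,l)<\infty$. There is an initial data set with $k=0$ and $E<0$ whose end has a shield of strength $\sigma$ and widths $d,l$, with $H<(n-1)\Psi_{2\sigma}(d,l)+\eps$ on $\partial U_0$.
\end{thmx}

Theorem~\ref{A} is a case of a more flexible statement. For a function $h\ge0$ put
\[
Q=\mu-|J|+\frac{n}{2(n-1)}h^2-|\dd h| .
\]

\begin{thmx}\label{C}
Let $(M^n,g,k)$, $n\ge3$, be a connected complete initial data set with compact, possibly empty, boundary and an asymptotically flat end $\cE$. Let $h\ge0$ be locally Lipschitz and zero on $\cE$. Assume that $Q\ge0$ almost everywhere and that $\cB_\vartheta\le h$ on $\partial M$ for some $\vartheta$. Then $E\ge|P|$. If $Q$ has a positive lower bound on some nonempty open set, then $E>|P|$.
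\end{thmx}

The quantity $Q$ comes from \cite{CLZ}, where $Q/2$ bounds the zeroth order term in the Schr\"odinger--Lichnerowicz formula. In the spin case that formula would also accommodate $2\sigma$. The point here is that the same constant holds on every manifold. Boundary components with $H+p<0$ or $H-p<0$ are always allowed, as one sees by taking $\vartheta$ constant with $|\vartheta|$ large.

Finally, we remove the spin assumption from \cite[Theorems B and C]{CLZ}. Part (a) below is \cite[Conjecture 1.9]{CLZ}; its spin case is due to Bartnik--Chru\'sciel \cite{BC}.

\begin{thmx}\label{D}
Let $\cE$ be an asymptotically flat end of dimension $n\ge3$.
\begin{enumerate}
\item[(a)] If $\cE$ lies in a complete initial data set without boundary that satisfies the DEC, then $E\ge|P|$, whatever the other ends are.
\item[(b)] If $E<|P|$, there is $R>0$, depending only on the data on $\cE$, with the following property. In no initial data set without boundary containing $\cE$ does the $R$-neighborhood of $\cE$ both have complete closure and satisfy the DEC.
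\end{enumerate}
\end{thmx}

We do not treat the rigidity conjecture \cite[Conjecture 1.11]{CLZ}.

The usual non-spin approach adds a multiple of $hg$ to $k$, which creates an uncontrolled term $h\tr k$. We instead construct a stable marginally outer trapped surface (MOTS) for $k$ alone. Only afterwards do we use $h$, as the prescribed mean curvature of a $\mu$-bubble inside the MOTS. Stability in dimension $m$ acts like a scalar curvature bound in dimension $m+1$. A MOTS therefore gives the coefficient $\frac n{2(n-1)}$ in $Q$, whereas a Jang graph would give only $\frac{n+1}{2n}$.

Several ingredients are borrowed. The MOTS comes from \cite{AM,Ei}. The reduction to a toroidal band combines the barriers of \cite{EHLS} with the idea of Lohkamp's compactification \cite{Lo}; such bands are studied in \cite{EGM}. For $\mu$-bubbles see \cite{Gr,CL}. Corner conditions related to our collar construction appear in \cite{Mi,KKL,JW}. The treatment of singularities by superharmonic functions and weighted scalar curvature follows Bi--Hao--He--Shi--Zhu \cite{BHHSZ}, Brendle--Wang \cite{BW1} and Bi--Zhu \cite{BZ}. In particular, Proposition~\ref{cube} with $h=0$ is a variant of the cube inequality of \cite{BZ}. We prove it in full because we must carry $h$ past the singular set without loss in the coefficient. Theorem~\ref{pmt} is not used.

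Section~\ref{s:def} fixes notation, and Section~\ref{s:bub} contains the $\mu$-bubble argument. Section~\ref{s:band} turns a counterexample to Theorem~\ref{C} into a compact band. Theorem~\ref{C} is proved in Section~\ref{s:C} and the other theorems in Section~\ref{s:rest}. Appendix~\ref{app} constructs the weight used near singular sets.

\section{Notations and Definitions}\label{s:def}

Let $g_0$ be the Euclidean metric and $r=|x|$. We write $O_j(r^{-a})$ for a quantity whose derivatives of order $i\le j$ are $O(r^{-a-i})$.

\begin{defi}
An \emph{asymptotically flat end} is an open subset $\cE$ of the interior of $M$, identified with the exterior of a ball in $\R^n$, on which $\mu$ and $J$ are integrable and
\[
g-g_0=O_2(r^{-\tau}),\qquad k=O_1(r^{-\tau-1}),\qquad \tau>\tfrac{n-2}2 .
\]
With $c_n=(n-1)|S^{n-1}|$, its ADM energy and momentum are given by
\[
2c_nE=\lim_{s\to\infty}\int_{r=s}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}r,\qquad
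c_nP_i=\lim_{s\to\infty}\int_{r=s}\big(k_{ij}-(\tr k)g_{ij}\big)\frac{x^j}r .
\]
\end{defi}

We decrease $\tau$ so that $\tau<n-2$, and we fix $0<\delta<2\tau+2-n$. Then $\delta<\tau$. We write $\cE_s=\{r>s\}$. The data $(g,k)$ are taken to be smooth. Away from the boundary $C^2\times C^1$ would suffice, since the compact data of Proposition~\ref{band} satisfy strict inequalities and can be smoothed.

For $u>0$ put $e^\varphi=u^{2/(n-2)}$ and consider the \emph{conformal change} $(\tilde g,\tilde k,\tilde h)=(e^{2\varphi}g,e^\varphi k,e^{-\varphi}h)$. Then $\tilde J=e^{-\varphi}(J+(n-1)k(\nabla\varphi,\cdot))$. With the transformation law of the scalar curvature, this gives
\begin{equation}\label{conf}
e^{2\varphi}\tilde Q\ge Q-\frac{2(n-1)}{(n-2)u}\big(\Delta u+(|k|+h)|\dd u|\big).
\end{equation}
If $u$ is constant near $\partial M$, the condition $\cB_\vartheta\le h$ is preserved. If $u=1+ar^{2-n}+O_2(r^{2-n-\delta})$, the end stays asymptotically flat and $(E,P)$ becomes $(E+2a,P)$.

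\begin{defi}
A \emph{potential} is a continuous function $h$ with values in $[0,\infty]$ that is smooth on $\{h<\infty\}$. A triple $(g,k,h)$ is \emph{strict} if $h$ is a potential, $Q>0$ on $\{h<\infty\}$, and $|\dd h|\le h^2/3$ on $\{h_0\le h<\infty\}$ for some constant $h_0$.
\end{defi}

Let $A$ be a set of locally finite perimeter in a Riemannian manifold $N^{m+1}$, and let $\bar Y=\partial A$ be the support of its perimeter measure. We call $\bar Y$ \emph{almost minimizing} if locally, for some conformal metric and some constant $C$,
\[
\operatorname{Per}(A)\le\operatorname{Per}(A')+C\vol(A\triangle A')
\]
for all compactly supported modifications $A'$ of $A$. We use the following classical facts; see \cite[Part III]{Ma} and \cite[Appendix A]{Ei}.
\begin{enumerate}
\item[(G1)] $\bar Y=Y\sqcup S$, where $Y$ is a $C^{1,\alpha}$ hypersurface whose mean curvature is bounded on compact subsets of $N$. The singular set $S$ is closed. It is empty if $m\le6$, and has Hausdorff dimension at most $m-7$ otherwise.
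\item[(G2)] Sequences with uniform constants subconverge in $L^1_{\rm loc}$ to almost minimizers, and blow-up sequences subconverge to Euclidean perimeter minimizers. Near regular points of the limit, the boundaries converge as single $C^{1,\alpha}$ graphs. In particular, limits of singular points are singular.
\end{enumerate}
In our applications $Y$ is smooth by elliptic regularity, and we include this in the definition. Sard's theorem and (G1) give a third fact.
\begin{enumerate}
\item[(G3)] If $F\colon N\to\R^m$ is smooth, then almost every fiber of $F$ is a smooth curve that misses $S$ and is transverse to $Y$. At each intersection point it passes between $A$ and its complement.
\end{enumerate}

\section{Weighted bubbles with potential}\label{s:bub}

For a smooth function $f$ on a Riemannian manifold put
\[
\cR(f)=\scal-2\Delta f-|\dd f|^2,\qquad \Delta_fu=\Delta u+\langle\dd f,\dd u\rangle .
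\]
Suppose that $V$ is smooth and that
\begin{equation}\label{spec}
\int e^f\big(2|\dd\phi|^2+(\cR(f)-V)\phi^2\big)\ge0\quad\text{for all }\phi\in C_c^\infty .
\end{equation}
Then there is a smooth $u>0$ with $\cR(f)-2u^{-1}\Delta_fu\ge V$. On closed components one takes a first eigenfunction. On the others one uses the exhaustion argument of \cite[Theorem 1]{FCS}, which does not need completeness.

\begin{defi}
Let $I=[-1,1]$. An \emph{$m$-cube} $(X,F,\beta)$ consists of a Riemannian $m$-manifold $X$ without boundary, a smooth map $F\colon X\to\R^m$, and a smooth function $\beta>0$ with $|\dd F|\le\beta$. We require that $F^{-1}(I^m)$ be compact and that one, hence every, regular value in $I^m$ have an odd number of preimages.
\end{defi}

The manifold $X$ need not be complete, connected or orientable. The next lemma pushes a singular set out through the faces of a cube.

\begin{lem}\label{desing}
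Let $\bar Y\subset N^{m+1}$ be almost minimizing, $m\ge1$. Let $f$, $\beta>0$ and $F\colon N\to\R^m$ be smooth on $N$, with $|\dd F|\le\beta$. Assume that $\bar Y\cap F^{-1}(I^m)$ is compact and that $Y\cap F^{-1}(y)$ has odd cardinality for almost every $y\in I^m$. Let $u>0$ be smooth on $Y$ with $\cR_Y(f)-2u^{-1}\Delta_fu\ge V$, and let $\Lambda>0$ and $K\ge0$.

Then there are an $m$-cube $(X,F',\beta')$, with $X$ open in $Y$, and a smooth function $w\ge1$ on $X$ such that $f'=f+\log u+\frac12\log w$ satisfies
\begin{multline}\label{eq:desing}
\cR_Y(f')-2|\dd\log\beta'|^2-\tfrac\Lambda5\beta'^2\\
\ge V-2|\dd\log\beta|^2-\Lambda\beta^2+|\dd(f'-f-\log w)|^2+K|\dd\log w| .
\end{multline}
Here all derivatives are taken along $Y$. The map $F'$ is a positive function times $F-y_0$, where $y_0$ can be chosen outside any given null set.
\end{lem}

\begin{proof}
Choose an open set $U\Subset N$ containing $\bar Y\cap F^{-1}(I^m)$. For small $y_0$, the cube $y_0+I^m$ misses $F(\bar Y\cap\partial U)$, so $W=\bar Y\cap U\cap F^{-1}(y_0+I^m)$ is compact. By (G3) we may take $y_0\notin F(S)$ to be a regular value of $F|_Y$ with odd fiber. Let $w$ be given by Lemma~\ref{weight}, with constants to be fixed below. For $0<a\le\frac14$ put
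\[
F'=w^a(F-y_0),\qquad\beta'=2\beta w^{1/4},\qquad X=\{x\in Y\cap U:F'(x)\in(-2,2)^m\}.
\]
Near $S\cap W$ the function $|F-y_0|$ has a positive lower bound and $w\to\infty$. Hence $F'^{-1}(I^m)$ is a closed subset of $W$, and so is compact. Zero is a regular value of $F'$ with odd fiber. Since $w^{-1/4}|\dd\log w|$ is bounded, for small $a$ we have
\[
|\dd F'|\le w^a\beta+2\sqrt m\,a\,|\dd\log w|\le\beta'\quad\text{on }X .
\]
Thus $(X,F',\beta')$ is a cube. Direct computation gives
\begin{align*}
\cR_Y(f')&\ge V+|\dd\log u-\tfrac12\dd\log w|^2-\frac{\Delta w}w+\tfrac12|\dd\log w|^2-|\dd f||\dd\log w|,\\
2|\dd\log\beta'|^2&\le2|\dd\log\beta|^2+|\dd\log\beta||\dd\log w|+\tfrac18|\dd\log w|^2,\\
\tfrac\Lambda5\beta'^2&=\Lambda\beta^2+\tfrac45\Lambda\beta^2(w^{1/2}-1)-\tfrac15\Lambda\beta^2 .
\end{align*}
The functions $|\dd f|$, $|\dd\log\beta|$ and $\beta^{\pm1}$ are bounded on $U$. So \eqref{eq:desing} follows from \eqref{eq:weight} with $K'$ large and $\eps=\frac\Lambda5\inf_U\beta^2$.
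\end{proof}

Define $\Lambda_1=51$ and $\Lambda_m=5\Lambda_{m-1}+50$.

\begin{prop}\label{cube}
Let $(X,F,\beta)$ be an $m$-cube and let $f\in C^\infty(X)$. Let $h$ be a potential that vanishes near $\{F_m=0\}$, and assume that $\{h=\infty\}$ is empty or a closed domain with smooth boundary. Then the inequality
\begin{equation}\label{eq:cube}
\cR(f)+h^2-2|\dd h|+\frac{(h-|\dd f|)_+^2}{m-1}\ge2|\dd\log\beta|^2+\Lambda_m\beta^2
\end{equation}
cannot hold on all of $\{h<\infty\}$. For $m=1$ we assume $h=0$ and omit the fraction.
\end{prop}

\begin{proof}
We use induction on $m$. Suppose that \eqref{eq:cube} holds. Choose $c\in(0.9,1)$ such that $\pm c$ are regular values of $F_m$. Let $\eta(t)=4\pi\tan(\pi t/2c)$ for $|t|<c$, and $\eta(t)=\pm\infty$ for $\pm t\ge c$. On $(-c,c)$ we have $\frac12\eta^2-2\eta'\ge-50$. Put
\[
\fh=-\beta\,\eta(F_m)-\operatorname{sgn}(F_m)\,h,\qquad W_\pm=\{\fh=\pm\infty\}.
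\]
The function $\fh$ is continuous, is smooth where finite, and satisfies $|\fh|=\beta|\eta|+h$.

\emph{Existence of a bubble.} Choose open sets with $F^{-1}(I^m)\subset X_0\Subset X_1\Subset X$ and $\partial X_1$ smooth. Let $\fh_b$ be the truncation of $\fh$ at $\pm b$, and let $A\subset X_1$ minimize
\[
\int_{X_1\cap\partial^*A}e^f-\int_A\fh_b\,e^f .
\]
On a geodesic ball $B\Subset X_1$ of small radius $\rho$, the radial field $Z=(r/\rho)\partial_r$ satisfies $|Z|\le1$ and $e^{-f}\dv(e^fZ)\le C/\rho$. By the divergence theorem, replacing $A$ by $A\cup B$ increases the first integral by at most $(C/\rho)\int_{B\setminus A}e^f$. Hence $B\subset A$, up to a null set, whenever $\fh_b>C/\rho$ on $B$. Likewise $B$ misses $A$ whenever $\fh_b<-C/\rho$ on $B$.

Each $W_\pm$ is a union of two smooth closed domains. So for some small $\rho$, every point of $W_\pm\cap\bar X_0$ lies in a closed $\rho$-ball contained in $W_\pm$. By uniform continuity of $\arctan\fh$, we still have $\pm\fh>C/\rho$ after enlarging these balls by a fixed amount. Thus, for all large $b$, the set $A$ contains a fixed neighborhood of $W_+\cap\bar X_0$ and misses a fixed neighborhood of $W_-\cap\bar X_0$. Taking $b$ large, we get $\fh_b=\fh$ near $\bar Y=\partial A\cap X_0$. The hypersurface $\bar Y$ is almost minimizing.

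\emph{Parity.} Let $\hat F=(F_1,\dots,F_{m-1})$. Since $|F_m|<c$ on $\bar Y$, the set $\bar Y\cap\hat F^{-1}(I^{m-1})$ is compact. For almost every $y\in I^{m-1}$, the set $\hat F^{-1}(y)\cap\{|F_m|\le c\}$ is a compact curve. Its endpoints in $A$ are the preimages of $(y,-c)$, and their number is odd. By (G3), the curve meets $Y$ an odd number of times.

\emph{Stability.} Let $\nu$ be the normal of $Y$ pointing out of $A$. The first variation gives $H+\partial_\nu f=\fh$. The second variation gives
\[
\int_Ye^f|\dd\phi|^2\ge\int_Ye^f\big(|\II|^2+\operatorname{Ric}(\nu,\nu)-\nabla^2f(\nu,\nu)+\partial_\nu\fh\big)\phi^2 .
\]
By the Gauss equation and $\nabla^2f(\nu,\nu)=\Delta f-\Delta_Yf-H\partial_\nu f$, this is \eqref{spec} on $Y$ with
\[
V=\cR(f)+|\II|^2+\fh^2+2\partial_\nu\fh .
\]
For $m\ge2$ we have $(m-1)|\II|^2\ge H^2\ge(h-|\dd f|)_+^2$. Moreover,
\[
\fh^2+2\partial_\nu\fh\ge h^2-2|\dd h|+\beta^2(\eta^2-2\eta')-2\beta|\eta||\partial_\nu\log\beta| ,
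\]
and the last term is at least $-\frac12\beta^2\eta^2-2(\partial_\nu\log\beta)^2$. Hence \eqref{eq:cube} implies
\[
V\ge2|\dd_Y\log\beta|^2+(\Lambda_m-50)\beta^2 .
\]
If $m=1$, then $Y$ is a nonempty set of points and \eqref{spec} says that $V\le0$, a contradiction. If $m\ge2$, apply Lemma~\ref{desing} to $\bar Y\subset X_0$ and $\hat F$, with $\Lambda=5\Lambda_{m-1}$ and $K=0$. The result is an $(m-1)$-cube satisfying \eqref{eq:cube} with $h=0$, which contradicts the induction hypothesis.
\end{proof}

\section{Reduction to a toroidal band}\label{s:band}

We first trade the boundary condition for a potential that blows up.

\begin{lem}\label{collar}
Suppose that $\partial M$ is compact, that $h\ge0$ is Lipschitz near $\partial M$, and that $\cB_\vartheta<h$ on $\partial M$. Then $(g,k,h)$ extends over a compact collar attached to $\partial M$, with the following properties.
\begin{enumerate}
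\item The metric is $C^{1,1}$, the tensor $k$ is Lipschitz, and both are smooth off three slices, on which $h$ is finite.
\item The function $h$ is continuous, is locally Lipschitz where finite, and equals $\infty$ near the new boundary.
\item On the part of the collar where $h<\infty$, the function $Q$ has a positive lower bound, and $|\dd h|\le0.3\,h^2$ wherever $h$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N=\partial M$, with induced metric $\gamma$. On $N\times[0,\infty)$ consider
\[
g=\dd s^2+\gamma_s,\qquad k=k^\top+\omega\otimes\nu^\flat+\nu^\flat\otimes\omega+\kappa\,\nu^\flat\otimes\nu^\flat,\qquad\nu=-\partial_s .
\]
With $\II=-\frac12\partial_s\gamma_s$ and $p=\tr k^\top$, the Gauss and Codazzi equations give
\begin{equation}\label{GC}
\begin{aligned}
\mu&=\partial_sH+p\kappa+\tfrac12\big(\scal_{\gamma_s}-H^2-|\II|^2+p^2-|k^\top|^2\big)-|\omega|^2,\\
J(\nu)&=\partial_sp+H\kappa+\dv\omega-\langle\II,k^\top\rangle,\\
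J|_{TN}&=-\partial_s\omega-\dd\kappa+H\omega+\dv k^\top-\dd p .
\end{aligned}
\end{equation}

\emph{A path of boundary data.} We construct $(\bar H,\bar p,\bar\omega,\bar h,\bar\kappa)$ on $N$, depending on $y\in[0,2]$, such that
\[
D=\partial_y\bar H+\bar p\bar\kappa-\big(|\partial_y\bar p+\bar H\bar\kappa|^2+|\partial_y\bar\omega+\dd\bar\kappa|^2\big)^{1/2}-|\partial_y\bar h|
\]
has a positive lower bound. Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $y\le1$ and small $\eps>0$, define
\[
\bar H\pm\bar p=e^{\pm\chi(y)\vartheta}(H+\eps y\pm p),\quad\bar\omega=\omega+\chi(y)\,\dd\vartheta,\quad\bar\kappa=-\chi'(y)\vartheta,\quad\bar h=h .
\]
Then $(\partial_y\bar H+\bar p\bar\kappa)\pm(\partial_y\bar p+\bar H\bar\kappa)=\eps e^{\pm\chi\vartheta}$ and $\partial_y\bar\omega+\dd\bar\kappa=0$, so $D>0$.

Let $a>\max_Nh$ be a constant. For $1\le y\le2$, put $\bar\kappa=0$, keep $\bar p$ fixed, and move $(\bar H,\bar\omega,\bar h)$ linearly to $(a,0,a+\eps)$. There
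\[
D=h-\cB_\vartheta-\eps(1+\cosh\vartheta),
\]
which is positive if $\eps$ is small. We fix such an $\eps$, independently of $a$.

\emph{A thin layer.} Let $\II^\circ$ and $k^\circ$ be the trace-free parts of $\II$ and $k^\top$ on $N$. For small $b>0$ and $s=by\in[0,2b]$, set $\gamma_0=\gamma$, $\omega=\bar\omega$, $h=\bar h$, and
\begin{gather*}
-\tfrac12\partial_s\gamma_s=(1-\tfrac y2)\II^\circ+\tfrac{\bar H}{n-1}\gamma_s,\qquad
k^\top=(1-\tfrac y2)k^\circ+\tfrac{\bar p}{n-1}\gamma_s,\\
\kappa=b^{-1}\bar\kappa+(1-\tfrac y2)\,k(\nu,\nu)|_N+\tfrac y2\,\tfrac{\bar p}{n-1}.
\end{gather*}
Then $\gamma_s=\gamma+O(b)$ in $C^2(N)$. The differences $H-\bar H$ and $p-\bar p$ are $O(b)$ and have bounded $s$-derivatives. By \eqref{GC}, we get $Q\ge D/b-O(1)$, which is positive for small $b$. At $s=0$ the tensors $\gamma_s$, $\II$, $k$ and the function $h$ match those of $M$.

\emph{Blow-up.} For $s=2b+t$ continue with
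\[
\gamma_s=e^{-2at/(n-1)}\gamma_{2b},\qquad k=\tfrac{\bar p(2)}{n-1}\,g,\qquad h=a+z(t),
\]
where $z(0)=\eps$ and $z'=\frac{2a}{n-1}z+\frac14z^2$. This matches the layer at $t=0$. We have $H=a$, $J=-\dd\bar p(2)$ and $z\ge\eps e^{2at/(n-1)}$. Therefore
\[
Q\ge\tfrac n{n-1}az+\tfrac12z^2-z'-Ce^{2at/(n-1)}\ge\big(\tfrac{n-2}{n-1}a\eps-C\big)e^{2at/(n-1)} .
\]
Here $C$ is independent of $a$ once $b$ is small. So we choose first $a$ large and then $b$ small. The function $z$ blows up at a finite time $t_*$. We end the collar at $t_*+1$ and put $h=\infty$ for $t\ge t_*$.
\end{proof}

\begin{lem}\label{strict}
Assume the hypotheses of Theorem~\ref{C}, and suppose that $E<|P|$. Then there is a strict triple $(g,k,h)$ on a manifold $M'$ that is the union of a compact set and an asymptotically flat end with $E<|P|$. Moreover, $h=\infty$ near $\partial M'$, while on the end $h=0$ and $\mu-|J|\ge cr^{-n-\delta}$ for some $c>0$.
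\end{lem}

\begin{proof}
Let $\phi(s)=\exp(-(s-r_0)^{-\delta})$ for $s>r_0$, and $\phi(s)=0$ otherwise. Then $\phi'\ge\delta s^{-1-\delta}\phi$. Let $w=\int_r^\infty s^{1-n}\phi(s)\,\dd s$, extended as a constant outside $\cE_{r_0}$. Since $\delta<\tau$, for large $r_0$ we have
\[
\Delta w+|k||\dd w|\le-\tfrac12r^{1-n}\phi'+Cr^{-n-\tau}\phi\le-\tfrac14r^{1-n}\phi'\quad\text{on }\cE_{r_0}.
\]
Make the conformal change with $u=1+\eps w$, where $\eps$ is so small that $E<|P|$ persists. By \eqref{conf}, the hypotheses still hold, and now $Q\ge cr^{-n-\delta}$ on $\cE_{2r_0}$.

Let $\rho=\dist(\cdot,\cE_{3r_0})$. Let $\chi$ be a cutoff that equals $1$ off $\cE_{3r_0}$ and $0$ on $\cE_{4r_0}$. Add to $h$ the function
\[
h_R=\frac{4\chi}{R-\rho}\ \text{ on }\{\rho<R\},\qquad h_R=\infty\ \text{ on }\{\rho\ge R\}.
\]
This raises $Q$ by at least $\frac12h_R^2-|\dd h_R|$. That expression is at least $4/R^2$ off $\cE_{3r_0}$, and at least $-C/R$ on the annulus $3r_0\le r\le4r_0$. For large $R$, it follows that $Q$ is locally uniformly positive on $\{\rho<R\}$. We also take $R$ so large that $\partial M\subset\{\rho<R\}$. Then $\cB_\vartheta<h$ on $\partial M$.

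By completeness, $\{\rho\le R+1\}\setminus\cE_{3r_0}$ is compact. Hence $|\dd h|\le0.3\,h^2$ wherever $h$ is large and finite. Cut $M$ along a smooth compact hypersurface in $\{R<\rho<R+1\}$ that encloses $\{\rho\le R\}$, and attach the collar of Lemma~\ref{collar} along $\partial M$.

It remains to smooth. Using a locally finite partition of unity, mollify $(g,k,h)$ simultaneously near the three slices, and mollify $h$ on the rest of $\{h<\infty\}$. The triple $(\mu,J,\dd h)$ is affine in $(\partial^2g,\partial k,\dd h)$, with coefficients continuous in $(g,\partial g,k)$. So at a fine enough scale, its new values are locally uniformly close to averages of its old values. Since $\mu-|J|-|\dd h|$ is concave in $(\mu,J,\dd h)$, the smoothed triple is strict. We take $\cE_{5r_0}$ as the end.
\end{proof}

\begin{prop}\label{band}
Assume the hypotheses of Theorem~\ref{C}, and suppose that $E<|P|$. Then there are a compact manifold $\Omega^n$ with $\partial\Omega=\partial_+\sqcup\partial_-$, a strict triple $(g,k,h)$ on $\Omega$, and a smooth map $\Pi$ from $\Omega$ to a flat torus $T^{n-1}$, such that:
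\begin{enumerate}
\item[(a)] $H+p>0$ on $\partial_+$ for the outward normal, and $H+p<0$ on $\partial_-$ for the inward normal;
\item[(b)] $\Pi$ is constant on $\supp h$;
\item[(c)] almost every fiber of $\Pi$ meets each of $\partial_\pm$ in exactly one point.
\end{enumerate}
\end{prop}

\begin{proof}
Start from Lemma~\ref{strict}, with end $\{r>r_1\}$. Subtracting a large multiple of $g$ from $k$ near $\partial M'$, where $h=\infty$, we arrange that $H+p<0$ on $\partial M'$. Rotate the coordinates so that $P=-|P|e_n$.

Write $\gamma=g-g_0$. The linearized constraint operators are
\[
\mathcal L\gamma=\tfrac12(\partial_i\partial_j\gamma_{ij}-\partial_j\partial_j\gamma_{ii}),\qquad(\mathcal Dk)_j=\partial_ik_{ij}-\partial_jk_{ii}.
\]
They differ from $\mu$ and $J$ by $O(r^{-2\tau-2})$, so they are integrable. For large $\lambda$, let $\chi$ be a rescaled cutoff that equals $1$ for $r\le\lambda$ and $0$ for $r\ge2\lambda$. Put
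\[
a=\mathcal L(\chi\gamma)-\chi\mathcal L\gamma,\qquad b=\mathcal D(\chi k)-\chi\mathcal Dk .
\]
These are supported in $\{\lambda\le r\le2\lambda\}$, and $|(a,b)|+\lambda|\partial(a,b)|\le C\lambda^{-\tau-2}$. The divergence theorem on $\{r\ge\lambda\}$ gives
\begin{equation}\label{charges}
\int a\to-c_nE,\qquad\int b\to-c_nP\qquad(\lambda\to\infty).
\end{equation}

Let $T=\R^{n-1}/10\lambda\mathbb Z^{n-1}$, and regard $\{r\le4\lambda\}$ as a subset of $T\times\R$. On $T\times\R$, the function $a$ is the Euclidean Laplacian of
\[
\mathcal Ga=\frac1{2|T|}\int|x^n-y^n|\,a(y)\,\dd y+a^*,\qquad
|\partial^ja^*|\le C\lambda^{-\tau-j}e^{-c|x^n|/\lambda}\quad(j\le2).
\]
Here $a^*$ contains the nonconstant Fourier modes along $T$. Its bound follows from separation of variables and Schauder estimates, after rescaling to $\lambda=1$. Define $\mathcal Gb$ in the same way, and set
\[
v=\tfrac1{n-1}\big(\mathcal Ga-\tfrac12\lambda^{-n-\delta}(x^n)^2\big),\qquad Z=-\mathcal Gb,\qquad
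k_Z=\partial_iZ_j+\partial_jZ_i-\tfrac{\dv Z}{n-1}g_0 .
\]
Then $\mathcal L(2vg_0)=-a+\lambda^{-n-\delta}$ and $\mathcal Dk_Z=-b$. Let $L=\lambda\log^2\lambda$. By \eqref{charges} and $\tau<n-2$,
\begin{equation}\label{small}
|\partial^jv|+|\partial^jZ|\le C\lambda^{-\tau-j}\quad\text{on }T\times[-L,L],\quad j\le2 .
\end{equation}

Obtain $\Omega$ from $T\times[-L,L]$ by replacing the ball $\{r\le4\lambda\}$ with $M'\setminus\cE_{4\lambda}$. Let $\zeta$ be a fixed cutoff that equals $0$ off $\cE_{2r_1}$ and $1$ for $r\ge3r_1$. Keep the old data off $\cE_{2r_1}$, keep $h$, and elsewhere put
\[
\hat g=g_0+\chi\gamma+2\zeta vg_0,\qquad\hat k=\chi k+\zeta k_Z .
\]
Outside $\{r\le\lambda\}$, the linearized constraints of $(\hat g,\hat k)$ equal $\chi(\mathcal L\gamma,\mathcal Dk)+(\lambda^{-n-\delta},0)$. By \eqref{small}, we have there
\[
\hat\mu-|\hat J|\ge\chi(\mu-|J|)+\lambda^{-n-\delta}-C\lambda^{-2\tau-2}.
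\]
On $\{2r_1\le r\le\lambda\}$, the estimate \eqref{small} gives
\[
\hat\mu-|\hat J|\ge\mu-|J|-C\lambda^{-\tau}r^{-\tau-2}\ge\big(c-C\lambda^{n+\delta-2\tau-2}\big)r^{-n-\delta}.
\]
Since $n+\delta<2\tau+2$, both lower bounds are positive for large $\lambda$. So the new triple is strict.

On $\{x^n=\pm L\}$, with the upward normal, \eqref{charges} yields
\begin{align*}
H+p&=(n-1)\partial_nv+\sum_{i<n}\partial_iZ_i-\partial_nZ_n+O(\lambda^{-2\tau-1})\\
&=\pm\frac{c_n}{2|T|}\big(|P|-E\big)+o(\lambda^{1-n}).
\end{align*}
As $|T|=(10\lambda)^{n-1}$, property (a) holds with $\partial_+=\{x^n=L\}$ and $\partial_-=\{x^n=-L\}\cup\partial M'$. Finally, let $\Pi$ be the projection to $T$, modified in $\{r\le3r_1\}$ so as to be constant on $M'\setminus\cE_{2r_1}$. This gives (b) and (c).
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{s:C}

The next lemma records the stability of the MOTS of \cite{AM,Ei} in a form that is valid in every dimension.

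\begin{lem}\label{mots}
Let $(\Omega,g,k)$ be compact and satisfy \textup{(a)} of Proposition~\ref{band}. Then there is a compact almost minimizing hypersurface $\bar\Sigma=\partial A$ in the interior of $\Omega$, where $A$ contains a neighborhood of $\partial_+$ and misses a neighborhood of $\partial_-$. Its regular part satisfies
\begin{equation}\label{stab}
\int_\Sigma2|\dd\phi|^2+\scal_\Sigma\phi^2\ge\int_\Sigma2(\mu-|J|)\phi^2\qquad\text{for all }\phi\in C_c^\infty(\Sigma).
\end{equation}
\end{lem}

\begin{proof}
We use two known results on the regularized Jang equation
\[
\Big(g^{ij}-\frac{f^if^j}{1+|\dd f|^2}\Big)\Big(\frac{\nabla_i\nabla_jf}{\sqrt{1+|\dd f|^2}}+k_{ij}\Big)=tf .
\]
First, Eichmair's Perron construction \cite[Section 3]{Ei}, which makes no use of an orientation, gives smooth interior solutions $f_t$ for small $t>0$. They satisfy $|tf_t|\le C$, and $\pm tf_t\ge c>0$ on fixed neighborhoods of $\partial_\pm$. Their graphs have bounded mean curvature and are almost minimizing in $\Omega\times\R$ with a uniform constant.

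Second, the Schoen--Yau identity \cite{SY} (see also \cite[Section 2]{BW2}) gives a vector field $\Xi$ on the graph with
\[
\tfrac12\scal-|\Xi|^2+\dv\Xi\ge\mu-|J|-C|tf_t| .
\]
Here a square and the nonnegative term $t|\dd f_t|^2/\sqrt{1+|\dd f_t|^2}$ have been dropped. Multiplying by $\phi^2$ and integrating by parts gives \eqref{stab} on the graph, up to an error $C\int|tf_t|\phi^2$.

By the pigeonhole principle there is $z_t\in[0,t^{-1/2}]$ with
\[
\vol\{|f_t-z_t|<t^{-1/4}\}\le Ct^{1/4}.
\]
By (G2), the subgraphs of $f_t-z_t$ subconverge to an almost minimizing set as $t\to0$. The choice of $z_t$ makes this set invariant under vertical translation, so it has the form $A\times\R$. The cross-section $\partial A$ is almost minimizing as well \cite[Appendix A]{Ei}. The bounds near $\partial_\pm$ give the stated position of $A$.

On the translated graphs, $tf_t=t(x^{n+1}+z_t)$ tends to zero locally smoothly. By (G2) and Schauder estimates, the convergence is smooth near $\Sigma\times\R$. Thus \eqref{stab} holds on $\Sigma\times\R$. Testing with $\phi(x)\psi(x^{n+1}/s)$ and letting $s\to\infty$ proves it on $\Sigma$.
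\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $E<|P|$. Take $\Omega$ from Proposition~\ref{band} and $\bar\Sigma$ from Lemma~\ref{mots}, and put $m=n-1$. By strictness and compactness, there are $h_0$ and $c>0$ such that
\begin{equation}\label{margin}
2(\mu-|J|)+h^2-2|\dd h|+\frac{\min(h,h_0)^2}m\ge2c\quad\text{on }\{h<\infty\}.
\end{equation}
Indeed, the left side is $2Q$ where $h\le h_0$, and it is at least $2(\mu-|J|)+h_0^2/3$ elsewhere.

Replace $h$ by $h/(1-\eps h)$, understood as $\infty$ where $\eps h\ge1$. This multiplies $h^2-2|\dd h|$ by $(1-\eps h)^{-2}$. That expression is negative only where $h\le h_0$. So for small $\eps$, \eqref{margin} still holds after decreasing $c$. We choose $1/\eps$ to be a regular value of the old $h|_\Sigma$. Then $\{h=\infty\}\cap\Sigma$ is empty or a smooth closed domain in $\Sigma$.

Choose a smooth function $V$ on $\Omega$ with $0\le2(\mu-|J|)-V\le c$. By \eqref{stab}, there is $u>0$ on $\Sigma$ with $\scal_\Sigma-2u^{-1}\Delta u\ge V$. Lift everything to the $\mathbb Z^m$-cover of $\Omega$ induced by $\Pi$, where $\Pi$ lifts to a proper map $\tilde\Pi$ to $\R^m$. Let $F$ be a small multiple of $\tilde\Pi$, so that $|\dd F|\le\beta$ for a constant $\beta>0$ with $5\Lambda_m\beta^2\le c$. By property (c) and (G3), almost every fiber of $F$ meets the lift of $\Sigma$ an odd number of times.

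Apply Lemma~\ref{desing} with $f=0$, $\Lambda=5\Lambda_m$ and $K=2h_0$. By property (b), $F$ takes countably many values on $\supp h$. We can therefore choose $y_0$ so that $F'_m\ne0$ on $\supp h$. We obtain an $m$-cube $(X,F',\beta')$ on which
\[
\cR(f')-2|\dd\log\beta'|^2-\Lambda_m\beta'^2\ge2(\mu-|J|)-2c+|\dd f'-\dd\log w|^2+2h_0|\dd\log w| .
\]
Now $|\dd f'-\dd\log w|+(h-|\dd f'|)_+\ge h-|\dd\log w|$. So the Cauchy--Schwarz inequality gives
\begin{align*}
|\dd f'-\dd\log w|^2+\frac{(h-|\dd f'|)_+^2}{m-1}
&\ge\frac{\big(\min(h,h_0)-|\dd\log w|\big)_+^2}m\\
&\ge\frac{\min(h,h_0)^2}m-2h_0|\dd\log w| .
\end{align*}
Adding these two estimates and \eqref{margin}, we find that $f'$ and $h|_X$ satisfy \eqref{eq:cube} on $(X,F',\beta')$. This contradicts Proposition~\ref{cube}. Hence $E\ge|P|$.

Now suppose that $Q$ has a positive lower bound on a small interior ball $B$. Choose $r_0$ so large that $\bar\cE_{r_0}$ misses $\bar B$ and that $w_\infty=r^{2-n}+r^{2-n-\delta}$ satisfies $\Delta w_\infty\ge|k||\dd w_\infty|$ on $\cE_{r_0}$. Cut $w_\infty$ off in the annulus $r_0\le r\le2r_0$ to obtain a function $w_1$ on $M$.

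Let $W$ be a connected compact smooth domain in the interior of $M$ whose interior contains $\bar B$ and this annulus. Choose a smooth function $\phi$ on $W$ that is positive in the interior, vanishes on $\partial W$, and has all its critical points in $B$. It is obtained from a Morse function by an isotopy. Let $w_2=e^{-b/\phi}$, extended by zero. For large $b$,
\[
\Delta w_2>(|k|+h)|\dd w_2|\quad\text{on }\operatorname{int}W\setminus B .
\]
For large $C$, the function $w=w_1+Cw_2$ therefore satisfies $\Delta w\ge(|k|+h)|\dd w|$ off $B$. By \eqref{conf}, the conformal change with $u=1-\eps w$ preserves the hypotheses for small $\eps>0$. The first part of the proof then gives $E-2\eps\ge|P|$.
\end{proof}

\section{Proof of Theorems~\ref{A}, \ref{B} and \ref{D}}\label{s:rest}

Let $\phi\colon[0,\infty)\to[0,\infty]$ be the solution of
\begin{equation}\label{ode}
\phi'=\frac n{2(n-1)}\phi^2+\sigma n(n-1)\mathbf 1_{[0,d]},\qquad\phi(0)=0,
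\end{equation}
set equal to $\infty$ from its blow-up time on. The function $\psi=\frac n{2(n-1)}\phi$ solves $\psi'=\psi^2+\frac12\sigma n^2$ on $[0,d]$, and $\psi'=\psi^2$ afterwards. Hence
\[
\phi(d+l)=(n-1)\Psi_{2\sigma}(d,l).
\]

\begin{proof}[Proof of Theorem~\ref{A}]
We apply Theorem~\ref{C} to $\bar U_0$. If $\partial U_0$ is empty, take $h=0$. Otherwise, with distances measured in $\bar U_0$, put
\[
\rho=\min\{\dist(\cdot,U_2),d\}+\min\{\dist(\cdot,U_1),l\},\qquad h=\min\{\phi(\rho),C\},
\]
where $C>0$ is an upper bound for $\cB_\vartheta$. The function $\rho$ is $1$-Lipschitz. It vanishes on $U_2$, is at least $d$ off $U_1$, and equals $d+l$ on $\partial U_0$. By \eqref{ode}, we have $Q\ge0$ almost everywhere and $\cB_\vartheta\le h$ on $\partial U_0$.

The set $\partial U_2$ is a nonempty subset of $U_1\setminus U_2$. By continuity, $Q=\mu-|J|>0$ at nearby points of $U_2$. Hence $E>|P|$.
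\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Consider $k=0$ and $g=\dd s^2+\varrho(s)^2g_{S^{n-1}}$, with $\nu=-\partial_s$. Put $q=1/\varrho$. By \eqref{GC},
\[
H'=\mu+\frac n{2(n-1)}H^2-\frac{(n-1)(n-2)}2q^2,\qquad q'=\frac{Hq}{n-1}.
\]
For small $\eta>0$, prescribe a smooth function $\mu(s)\in[0,\sigma n(n-1)]$ that is supported in $[-\eta,d+\eta]$ and equals $\sigma n(n-1)$ on $[0,d]$. Solve the system with $q(-\eta)=\eta$ and $H(-\eta)=2(n-1)\eta$, so that $\varrho'(-\eta)=-2$.

For $s\le-\eta$ the metric is a Schwarzschild end, with $E=\frac12\varrho^{n-2}(1-\varrho'^2)<0$. Since $\phi$ is finite on $[0,d+l]$, continuous dependence shows that for small $\eta$ the solution exists beyond $d+l$, and that $(H,q)\to(\phi,0)$ uniformly on $[0,d+l]$ as $\eta\to0$. The sets $U_2=\{s<0\}$, $U_1=\{s<d\}$ and $U_0=\{s<d+l\}$ form the required shield.
\end{proof}

\begin{rem}
In \cite[Remark 1.14]{CLZ} it is noted that one might expect the null expansion $H+p$ in the boundary condition. No positive threshold for $H+p$ can work when $\Psi_{2\sigma}<\infty$. Near $\partial U_0$, the example above is a static slice of a Schwarzschild spacetime with $H>0$. Bend this slice, in a thin neighborhood of $\partial U_0$, to a rotationally symmetric spacelike graph that ends on the same sphere with boost angle $-\vartheta$. The data remain vacuum there, $E$ is unchanged, and $l$ changes arbitrarily little. The null expansion becomes $e^{-\vartheta}H$, which is as small as we please.
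\end{rem}

\begin{proof}[Proof of Theorem~\ref{D}]
Part (a) is Theorem~\ref{C} with $h=0$.

For (b), we may assume that the DEC holds on $\cE$. Follow the proof of Lemma~\ref{strict} with $h=0$ and $\partial M=\emptyset$. The conformal factor and the radius $R$ chosen there depend only on the data on $\cE$, and the conformal change does not decrease distances. The construction uses completeness and the DEC only within distance $R+2$ of $\cE$. If both held there, then Proposition~\ref{band} and Section~\ref{s:C} would give a contradiction. So $R+2$ has the required property.
\end{proof}

\appendix
\section{A superharmonic weight near the singular set}\label{app}

Let $\bar Y=Y\sqcup S\subset N^{m+1}$ be almost minimizing, let $U\Subset N$ be open, and put $S_0=S\cap\bar U$. If $S_0\ne\emptyset$, then $m\ge7$, and we set $s=m-\frac{27}4$. The first lemma is a standard consequence of compactness; finer packing estimates are used in \cite{BZ}.

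\begin{lem}\label{pack}
There is $C$ such that, for $0<r\le\rho$, every $r$-separated subset of $S_0$ has at most $C(\rho/r)^s$ points in any ball of radius $\rho$.
\end{lem}

\begin{proof}
We claim that there is $\theta>0$ with the following property. For $x\in S_0$ and $\rho\le\theta$, the set $S_0\cap\bar B_\rho(x)$ is covered by balls centered on $S_0$ whose radii $\rho_i\in[\theta\rho,\rho/2]$ satisfy $\sum\rho_i^s\le\rho^s$.

Otherwise, take counterexamples $(x_j,\rho_j)$ with $\theta_j\to0$ and rescale by $\rho_j^{-1}$. By (G1) and (G2), a subsequence converges to a minimizer whose singular set is $\mathcal H^s$-null. Cover the singular points in the closed unit ball by finitely many open balls of radii $r_i\le\frac16$ with $\sum(3r_i)^s\le1$. For large $j$, these balls cover the rescaled set $S_0\cap\bar B_{\rho_j}(x_j)$, by (G2). Recentering them on $S_0$ and tripling their radii gives a contradiction.

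Now apply the claim repeatedly, subdividing each ball until its radius is less than $r/2$. This covers $S_0\cap\bar B_\rho(x)$ by at most $(2\rho/\theta r)^s$ such balls, each containing at most one point of an $r$-separated set. The case $\rho>\theta$ follows from the compactness of $S_0$.
\end{proof}

\begin{lem}\label{weight}
For all $K',\eps>0$ there is a smooth function $w\ge1$ on $Y\cap U$ that tends to $\infty$ at $S_0$, such that $w^{-1/4}|\dd\log w|$ is bounded and
\begin{equation}\label{eq:weight}
-\frac{\Delta_Yw}w\ge K'\big(|\dd\log w|+w^{1/2}-1\big)-\eps .
\end{equation}
\end{lem}

\begin{proof}
If $S_0$ is empty, take $w=1$. Otherwise, embed a compact neighborhood of $\bar U$ isometrically in a Euclidean space. Then $Y\cap U$ has bounded mean curvature vector, and Lemma~\ref{pack} holds for Euclidean distances. Let $D$ be the Euclidean distance to $S_0$. For $j\ge0$, let $r_j=2^{-j}\operatorname{diam}\bar U$ and let $N_j$ be a maximal $r_j$-separated subset of $S_0$. With $b=m-\frac52$, put
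\[
\varrho_{j,z}=\big(|x-z|^2+r_j^2\big)^{1/2},\qquad G_i=\sum_{j\ge0}\sum_{z\in N_j}r_j^{\,b-4}\varrho_{j,z}^{-b-i}\quad(i\ge0).
\]
We have $\varrho_{j,z}\ge\max(D,r_j)$. Summing over dyadic shells with Lemma~\ref{pack}, and using $b-s=\frac{17}4$, we get
\[
G_i\le C\sum_jr_j^{1/4}\max(D,r_j)^{-17/4-i}\le CD^{-4-i}.
\]
A single term with $r_j$ comparable to $D$ gives $G_i\ge cD^{-4-i}$. In particular, $G=G_0$ is smooth off $S_0$, and $|\dd G|\le bG_1\le CD^{-5}$.

For each $\varrho=\varrho_{j,z}$ we have $\Delta_Y\varrho^2\ge2m-C\varrho$ and $|\dd\varrho|\le1$. Therefore
\[
\Delta_Y\varrho^{-b}\le-b(m-b-2)\varrho^{-b-2}+C\varrho^{-b-1}.
\]
Since $m-b-2=\frac12$, summation gives $-\Delta_YG\ge cD^{-6}-CD^{-5}$.

Let $w=1+tG$ with $t>0$. Then
\[
w(w^{1/2}-1)\le tGw^{1/2}\le Ct\big(D^{-4}+t^{1/2}D^{-6}\big).
\]
Hence, with constants independent of $t$,
\[
-\Delta_Yw-K'|\dd w|-K'w(w^{1/2}-1)\ge t\big((c-Ct^{1/2})D^{-6}-CD^{-5}-CD^{-4}\big).
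\]
For small $t$, the right side is at least $-C't\ge-\eps w$. This proves \eqref{eq:weight}. Finally, $|\dd\log w|\le C/D$ and $w^{1/4}\ge ct^{1/4}/D$, which gives the remaining assertions.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} L. Andersson and J. Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009).
\bibitem{BC} R. Bartnik and P. Chru\'sciel, \emph{Boundary value problems for Dirac-type equations, with applications}, arXiv:math/0307278.
\bibitem{BHHSZ} Y. Bi, T. Hao, S. He, Y. Shi and J. Zhu, \emph{A proof for the Riemannian positive mass theorem up to dimension 19}, arXiv:2603.02769.
\bibitem{BZ} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.
\bibitem{BW1} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.
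\bibitem{BW2} S. Brendle and Y. Wang, \emph{On the spacetime positive energy theorem in arbitrary dimension}, arXiv:2604.18561.
\bibitem{CLZ} S. Cecchini, M. Lesourd and R. Zeidler, \emph{Positive mass theorems for spin initial data sets with arbitrary ends and dominant energy shields}, arXiv:2307.05277.
\bibitem{CZ} S. Cecchini and R. Zeidler, \emph{The positive mass theorem and distance estimates in the spin setting}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{CL} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).
\bibitem{Ei} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009).
\bibitem{EGM} M. Eichmair, G. Galloway and A. Mendes, \emph{Initial data rigidity results}, Comm. Math. Phys. 386 (2021).
\bibitem{EHLS} M. Eichmair, L.-H. Huang, D. Lee and R. Schoen, \emph{The spacetime positive mass theorem in dimensions less than eight}, J. Eur. Math. Soc. 18 (2016).
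\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).
\bibitem{Gr} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.
\bibitem{HKLZ} S. Hirsch, M. Khuri, M. Lesourd and Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.
\bibitem{JW} H. C. Jang and A. Wood, \emph{A spacetime positive mass theorem with corners via mollification}, arXiv:2607.19320.
\bibitem{KKL} D. Kazaras, M. Khuri and M. Lin, \emph{The positive mass theorem for creased initial data}, preprint (2025).
\bibitem{LLU} D. Lee, M. Lesourd and R. Unger, \emph{Density and positive mass theorems for incomplete manifolds}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{LUY} M. Lesourd, R. Unger and S.-T. Yau, \emph{The positive mass theorem with arbitrary ends}, J. Differential Geom. 128 (2024).
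\bibitem{Lo} J. Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. 313 (1999).
\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem{Mi} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981).
\bibitem{Ts} T.-Y. Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.
\bibitem{Wi} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).
\end{thebibliography}

\end{document}
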